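\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\atrs}{\mathsf{ATR}_0^{\mathsf{set}}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\rs}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{Inverse Goodstein sequences with many counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

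\begin{document}

\begin{abstract}
An inverse Goodstein sequence counts upwards through a dilator while its base
gains one digit in each step. Uftring proved that it terminates at the
$1$-fixed point of the dilator, and that termination for all dilators is
equivalent to $\Pi^1_1$-comprehension.

We extend both results by letting many counters share one base. For every well
order $\nu$, the sequence with $\nu$ counters terminates exactly at the
$\nu$-fixed point of Freund and Rathjen. This yields an inverse Goodstein
theorem equivalent to $\Pi^1_1$-transfinite recursion. We then let the
counters run through $r$-tuples and start new counters on the way. For all
$\nu$ and $r$, termination is equivalent to the existence of $\nu$ many
$\Pi_{r+1}$-reflecting ordinals over every set. Uftring's theorem is the case
$\nu=r=1$.
\end{abstract}

\maketitle

\section{Introduction}

A step of a Goodstein sequence consists of a base change followed by the
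subtraction of one (cf.~\cite{Goodstein}). Abrusci, Girard, and van de Wiele
\cite{AGV} studied what happens if one adds instead, continues into the
transfinite, and takes the base change from an arbitrary dilator $D$. Their
\emph{increasing $D$-sequence} is given by
\[
A_\gamma=\sup_{\delta<\gamma}\bigl(D(\iota_\delta^\gamma)(A_\delta)+1\bigr),
\]
where $\iota_\delta^\gamma$ is the inclusion of $\delta$ into $\gamma$. It
terminates once $A_\gamma=D(\gamma)$ holds, and they showed that this always
happens. Confirming a conjecture of Weiermann, Uftring determined both the
point of termination and the axioms that are needed to reach it.

\begin{theorem}[$\rca$, {\cite[Theorems 4.3 and 4.7]{Uftring}}]\label{thm:old}
The well founded termination points of the increasing $D$-sequence are exactly
the well founded $1$-fixed points of $D$. Their existence for all dilators $D$
is equivalent to $\Pi^1_1$-comprehension.
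\end{theorem}

Related characterizations of $\Pi^1_1$-comprehension are given in
\cite{AFW,APW}. However, $1$-fixed points are only the first level of a
hierarchy. Freund and Rathjen \cite{FR} defined a $\nu$-fixed point
$\psi_\nu(D)$ for every well order $\nu$, and showed that these orders
characterize iterated $\Pi^1_1$-comprehension. So one may ask whether every
$\psi_\nu(D)$ is the termination point of a counting process, and whether such
processes can go beyond $\Pi^1_1$-transfinite recursion. We answer both
questions positively.

For the first question, take $\nu$ counters with a common base. In each step,
the counter that lags furthest behind advances and adds a digit to the base.
All later counters lose their digits and start again. For the second question,
the counters run through $r$-tuples of elements of $D$, and for $r\geq2$
certain digits become counters themselves. We call the result the
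\emph{$D$-sequence of type $(\nu,r)$}, and its final base the
\emph{termination point} (Definition~\ref{def:sequence}). Like the original
sequence, it is defined by arithmetical transfinite recursion. Its termination
point is described by a notation system $\Psi^r_\nu(D)$, which is computable
from $D$, $\nu$, and $r$ (Definition~\ref{def:normal}).

\begin{theorem}[$\atr$]\label{thm:point}
Let $D$ be a dilator, $\nu$ a non-empty well order, and $r\geq1$. The
$D$-sequence of type $(\nu,r)$ terminates if and only if $\Psi^r_\nu(D)$ is
well founded. In this case, its termination point is $\Psi^r_\nu(D)$.
Moreover, $\Psi^1_\nu(D)$ is isomorphic to $\psi_\nu(D)$.
\end{theorem}

To state the strength of termination, we use Simpson's conservative extension
$\atrs$ of $\atr$, which includes the axiom that all sets are countable
(cf.~\cite{Simpson}). For a transitive set $u\ni\omega$, let $L_\xi(u)$ be the
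constructible hierarchy with $L_0(u)=u$. An ordinal $\kappa>0$ is
\emph{$\Pi_n$-reflecting over $u$} if, for each $\eta<\kappa$, every
$\Pi_n$-sentence with parameters in $L_{\eta+1}(u)$ that holds in
$L_\kappa(u)$ also holds in some $L_\xi(u)$ with $\eta<\xi<\kappa$. For $n=2$,
this says that $L_\kappa(u)$ is admissible. Our main result is the following.

\begin{theorem}\label{thm:main}
For a non-empty well order $\nu$ and $r\geq1$, consider these statements:
\begin{enumerate}[label=(\alph*)]
\item The $D$-sequence of type $(\nu,r)$ terminates for every dilator $D$.
\item The order $\Psi^r_\nu(D)$ is well founded for every dilator $D$.
\item For every transitive $u\ni\omega$, there is a strictly increasing
sequence $(\kappa_\alpha)_{\alpha\in\nu}$ of ordinals that are
$\Pi_{r+1}$-reflecting over $u$.
\end{enumerate}
Over $\rca$, statements (a) and (b) are equivalent and imply
$\Pi^1_1$-comprehension. Over $\atrs$, they are equivalent to (c).
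\end{theorem}

\begin{corollary}\label{cor:main}
Termination for all dilators is equivalent
\begin{enumerate}[label=(\roman*)]
\item for the type $(\omega,1)$, to the statement that every set lies in a
countable $\beta$-model of $\Pi^1_1$-comprehension (over $\rca$),
\item for all types $(\nu,1)$, to $\Pi^1_1$-transfinite recursion (over $\rca$),
\item for the type $(1,r)$, to the statement that every set lies in a
transitive model of Kripke-Platek set theory with $\Pi_{r+1}$-reflection (over
$\atrs$).
\end{enumerate}
\end{corollary}

Already the type $(1,2)$ yields recursively Mahlo ordinals. It is therefore
stronger than the well foundedness of all $\nu$-fixed points.

Let us indicate what we take from earlier work. For $r=1$, the equivalence of
(b) and (c) is due to Freund and Rathjen when $\nu$ is infinite or a fixed
finite number. Using a dilator to search for a transitive model goes back to
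Girard's $\beta$-logic, to Rathjen \cite{RathjenATR}, and to Freund
\cite{Freund}, who anticipated that the method extends to stronger set
theories. We combine it with the operator controlled derivations of Buchholz
\cite{Buchholz92}. The idea of resolving reflection into iterations of weaker
reflection comes from the ordinal analyses of Rathjen \cite{RathjenRef} and
Arai \cite{AraiMahlo,AraiSimple}. Our well foundedness proof uses a
non-monotone induction, in the spirit of Richter and Aczel \cite{RA} and of
Arai \cite{AraiWF}. The rule for starting new counters is inspired by Arai's
ordinal diagrams and by the ancestor relations of the Bashicu matrix system.

In Section~\ref{sec:def}, we define our sequences. In
Section~\ref{sec:point}, we compute their termination points. In
Section~\ref{sec:upper}, we derive termination from reflection, and in
Section~\ref{sec:lower}, we prove the converse.

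\section{Sequences with many counters}\label{sec:def}

We use predilators, dilators, and their supports as in
\cite[Section~3]{Uftring}. If $X$ is a suborder of $Y$, we identify $D(X)$
with the set of elements of $D(Y)$ whose support lies in $X$. Thus, base
changes along inclusions are not displayed. Tuples are ordered
lexicographically, and the support of a tuple is the union of the supports of
its entries. We write $P\rs x$ for $\{y\in P\mid y<x\}$, and $P<x$ if all
members of $P$ lie below $x$. Fix a dilator $D$, a well order $\nu$ with least
element $0$, and $r\geq1$.

\begin{definition}
For a linear order $X$, let $E(X)$ consist of the sequences
$\langle\alpha,\sigma_1,\dots,\sigma_n\rangle$ with $\alpha\in\nu$, $n\geq1$,
and $\sigma_i\in D(X)^r$. They are ordered lexicographically, with proper
initial segments coming first. Let $Z=E(Z)$ be the union of the orders
$\emptyset\subseteq E(\emptyset)\subseteq E(E(\emptyset))\subseteq\cdots$. Its
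elements are called \emph{digits}. The \emph{height} of a digit is the index
of the first of these orders that contains it.

A \emph{node} is a digit or a \emph{root} $\langle\alpha\rangle$ with
$\alpha\in\nu$. Nodes are ordered lexicographically as well. A digit
$x=c\cat\sigma$ is a \emph{child} of its \emph{parent} $c$ and has
\emph{value} $v(x):=\sigma$. Its \emph{components} are the members of
$\supp(\sigma)$, together with $c$ if this is a digit. For $1\leq k\leq r$,
let $v_k(x)$ be the tuple of the entries of $\sigma$ in the places
$k,\dots,r$. For a root $c$, we put $v_k(c):=-\infty$.
\end{definition}

The order $Z$ exists in $\rca$ as a term system, and components have smaller
height. We write $c\sqsubseteq x$ if $c$ is an initial segment of $x$, and
$(c,x]$ for the set of all $q$ with $c\sqsubset q\sqsubseteq x$. A node lies
\emph{beyond} $c$ if it is larger than $c$ and does not extend $c$. Readers
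who are only interested in $r=1$ may go on to Definition~\ref{def:sequence},
as the counters are then just the roots.

\begin{definition}
A \emph{path} is a $\sqsubseteq$-chain $T$ of nodes that is closed under
parents. We put $T^0:=T$ and, for $1\leq k\leq r$,
\[
T^k:=\{q\in T^{k-1}\mid v_k(q)\leq v_k(q')\text{ for all }q'\in T^{k-1}
\text{ with }q\sqsubset q'\}.
\]
Let $T_p$ be the path with last node $p$. We write $q\leq_kp$ for
$q\in T_p^k$, and $q<_kp$ if also $q\neq p$. The \emph{$k$-mentor} $\m_k(p)$
of a digit $p$ is the longest $q$ with $q<_kp$.
\end{definition}

The root of $T$ lies in every $T^k$, so mentors exist. The $0$-mentor is the
parent, and $q\leq_{k+1}p$ implies $q\leq_kp$.

\begin{lemma}[$\rca$]\label{lem:mentor}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item If $p\in T^k$, then $T_p^k=T^k\cap T_p$. In particular, $\leq_k$ is
transitive.
\item For a digit $p$ and $k\geq1$, we have $q<_kp$ if and only if
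$q\leq_k\m_{k-1}(p)$ and $v_k(q)\leq v_k(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use induction on $k$. The members of $T^{k-1}$ after $p$ impose no
further condition, because $v_k$ is at least $v_k(p)$ on them. For (b), note
that (a) gives $T_p^{k-1}=T_e^{k-1}\cup\{p\}$ for $e=\m_{k-1}(p)$.
\end{proof}

\begin{definition}
For $\sigma\in D(Z)^r$ and $x\in Z$, let $C(\sigma,x)$ be the least set that
contains $Z\rs x$ and each digit of value less than $\sigma$ whose components
it contains. Every root is a \emph{counter}. A digit $x$ is a counter if
$r\geq2$, its parent is a counter, $\m_r(x)$ is a root, and the following
holds for $1\leq k\leq r$:
\begin{equation}\tag{C$_k$}
\supp(v_k(x))\subseteq C(v(q),x)\quad\text{for all }q\in(\m_k(x),x].
\end{equation}
\end{definition}

\begin{definition}\label{def:sequence}
Let $P\subseteq Z$ be well ordered. The \emph{counters of $P$} are the roots
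and the counters that lie in $P$. For such a counter $c$, let
\[
A^c(P):=\min\{\sigma\in D(P)^r\mid \sigma>v(x)\text{ for every child }
x\in P\text{ of }c\},
\]
where $\min\emptyset:=\infty$. Let $\sigma$ be the least of the values
$A^c(P)$. If $\sigma=\infty$, we call $P$ \emph{terminal}. Otherwise, the
\emph{move} of $P$ is the least digit $c\cat\sigma$ with $A^c(P)=\sigma$.

The \emph{$D$-sequence of type $(\nu,r)$} is defined by recursion. Its
\emph{base} at time $\gamma$ is
\[
P_\gamma:=\{x_\delta\mid\delta<\gamma\text{, and }x_\delta<x_\eta
\text{ whenever }\delta<\eta<\gamma\}.
\]
If $P_\gamma$ is terminal, the sequence \emph{terminates} with
\emph{termination point} $P_\gamma$. Otherwise, $x_\gamma$ is the move of
$P_\gamma$.
\end{definition}

Lemma~\ref{lem:move} will show that these moves exist. We have
$P_{\gamma+1}=(P_\gamma\rs x_\gamma)\cup\{x_\gamma\}$, so a move adds one
digit and erases all larger ones. We say that the times $\delta$ in the
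definition of $P_\gamma$ \emph{survive} until $\gamma$. On them,
$\delta\mapsto x_\delta$ is increasing, so $P_\gamma$ is well ordered. They
also satisfy
\begin{equation}\label{eq:survive}
P_\gamma\rs x_\delta=P_\delta\rs x_\delta.
\end{equation}
In $\rca$, termination means that there is a well order of times with a last
element, together with sets that record the moves, the bases, and the survival
relation, such that the definition is obeyed and the last base is terminal.

\begin{example}
For $\nu=r=1$, nothing is ever erased. Hence, $P_\gamma$ is isomorphic to
$\gamma$, and the only counter shows the value $A_\gamma$ from the
introduction.

For $\nu=2$, $r=1$, and $D(X)=\{\bot\}+X$, put $a_0:=\langle0,\bot\rangle$,
$b_0:=\langle1,\bot\rangle$, $a_{n+1}:=\langle0,a_n\rangle$, and
$b_{n+1}:=\langle1,a_n\rangle$. The first moves are
\[
a_0,\ b_0,\quad a_1,\ b_0,\ b_1,\quad a_2,\ b_0,\ b_1,\ b_2,\quad\dots
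\]
At time $\omega$, the first counter has exhausted the base
$\{a_0,a_1,\dots\}$. Now the second counter supplies $b_0,b_1,\dots$, and at
time $\omega\cdot2$, the first one continues with $\langle0,b_0\rangle$.
\end{example}

\section{Termination points and $\nu$-fixed points}\label{sec:point}

The value of a digit in the base may mention digits that have been erased. We
will see that these are restored before its counter moves again.

\begin{definition}\label{def:normal}
A digit $y$ is \emph{reached} from a digit $x$ if there is a sequence
$x=y_0,y_1,\dots,y_n=y$ with $n\geq1$, in which each $y_{i+1}$ is a component
of $y_i$ and $y_1,\dots,y_{n-1}>x$. Let $K(x)$ and $F(x)$ be the finite sets
of reached digits below and above $x$, respectively. By recursion on heights,
$x$ belongs to $\Psi=\Psi^r_\nu(D)$ if its parent is a counter, its components
belong to $\Psi$, and $v(y)<v(x)$ holds for all $y\in F(x)$.
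\end{definition}

The last condition says that the components of $x$ lie in $C(v(x),x)$. For
$y\in F(x)$, the set $K(y)$ consists of members of $K(x)\cup F(x)$ that have
smaller height than $y$.

\begin{lemma}[$\rca$]\label{lem:flat}
The order $\Psi^1_\nu(D)$ is isomorphic to $\psi_\nu(D)$.
\end{lemma}

\begin{proof}
For $r=1$, we have $\Psi\subseteq\nu\times D(\Psi)$. Given
$\tau\in D(\Psi)$, define recursively
\[
G_\alpha(\tau):=\bigcup\bigl\{\{\sigma\}\cup G_\alpha(\sigma)\bigm|
\langle\beta,\sigma\rangle\in\supp(\tau)\text{ and }\beta\geq\alpha\bigr\}.
\]
By the definition and uniqueness of $\nu$-fixed points
\cite[Definition~1.4 and Corollary~2.2]{FR}, we have to show that
$x=\langle\alpha,\tau\rangle$ lies in $\Psi$ if and only if
$G_\alpha(\tau)<\tau$. The values of the members of $F(x)$ lie in
$G_\alpha(\tau)$, which gives one direction. Any other member of
$G_\alpha(\tau)$ lies in $\{\sigma\}\cup G_\alpha(\sigma)$ for some
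$\langle\alpha,\sigma\rangle\in K(x)$. Here $\sigma<\tau$ holds, so the other
direction follows by induction on heights.
\end{proof}

The next definition gives the invariant of our sequences.

\begin{definition}
A digit $x\in\Psi$ is \emph{due} over $P\subseteq\Psi$ if the following hold:
\begin{enumerate}[label=(D\arabic*)]
\item $K(x)\subseteq P$.
\item Every sibling $y<x$ of $x$ with $y\in\Psi$ and $K(y)\subseteq P$ lies in
$P$.
\item Every counter $c$ of $P$ with $c\cat v(x)<x$ has a child
$y\in P\rs x$ with $v(y)\geq v(x)$.
\end{enumerate}
We call $P$ \emph{good} if it is well ordered and all its members are due over
$P$.
\end{definition}

Whether $x$ is due over $P$ depends on $P\rs x$ only. By (D1), the parent of a
member of a good set $P$ is a counter of $P$.

\begin{lemma}[$\aca$]\label{lem:move}
Let $P$ be good, and let $\sigma$ be the least of the values $A^c(P)$.
\begin{enumerate}[label=(\alph*)]
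\item If $y\in\Psi$ satisfies $K(y)\subseteq P$ and $v(y)<\sigma$, then
$\{y\}\cup F(y)\subseteq P$.
\item If $\sigma=\infty$, then $P=\Psi$.
\item If $\sigma\neq\infty$, then the move of $P$ exists, lies in
$\Psi\setminus P$, and is due over $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on the height of $y$. Each $z\in F(y)$ has value less
than $\sigma$. Going through these $z$ in the order of their heights, we get
$K(z)\subseteq P$ and then $z\in P$. Hence, $v(y)$ lies in $D(P)^r$, and the
parent $c$ of $y$ is a counter of $P$. Since $v(y)<A^c(P)$, some child
$y'\in P$ of $c$ satisfies $y\leq y'$. Now (D2) for $y'$ yields $y\in P$.

(b) This follows from (a) by induction on heights.

(c) Suppose that the digits $c_n\cat\sigma$ with $A^{c_n}(P)=\sigma$ form an
infinite descending sequence. The counters of $P$ are well ordered, so we may
pass to a subsequence with $c_0<c_1<\cdots$. Then $c_{n+1}$ extends a child of
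$c_n$. This child lies in $P$, so its value is less than $\sigma$. We obtain
an infinite path $T$ of counters of $P$ on which values less than $\sigma$
occur infinitely often. By (a), these values lie in the well order $D(P)^r$.
It follows that $T^1$ is infinite and that its digits have values in $D(P)^r$.
Then $T^2,\dots,T^r$ are infinite as well. By Lemma~\ref{lem:mentor}(a), some
counter has a digit as its $r$-mentor, which is impossible. So the move
$x=c\cat\sigma$ exists. Clearly, it does not lie in $P$.

Consider $y\in P$ with $y>x$. All children of $c$ in $P$ lie below $x$, so $y$
lies beyond $c$. Condition (D3) for $y$ gives $v(y)<A^c(P)=\sigma$. By (a),
the components of $y$ lie in $P$. Those of $x$ do so as well. Therefore, all
digits reached from $x$ lie in $P$, and those above $x$ have values less than
$\sigma$. This shows $x\in\Psi$ and (D1). Condition (D2) follows from (a). If
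$c'$ is a counter of $P$ with $c'\cat\sigma<x$, then $A^{c'}(P)>\sigma$. So
$c'$ has a child $y\in P$ with $v(y)\geq\sigma$, and we have just seen that
this forces $y<x$. This is (D3).
\end{proof}

In particular, when a counter moves, (a) shows that the values of its children
in $P$ all lie in $D(P)^r$. Its new value thus arises from the old ones by base
change and counting on, just as in the original sequence.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
By induction, Lemma~\ref{lem:move}(c) and \eqref{eq:survive} show that every
base is good. If the sequence terminates, its termination point is $\Psi$ by
Lemma~\ref{lem:move}(b), and so $\Psi$ is well founded. The last claim of the
theorem is Lemma~\ref{lem:flat}.

Now let $\Psi$ be well founded. Call $y\in\Psi$ \emph{missing} from $P$ if
$K(y)\subseteq P$ and $y\notin P$. A \emph{gap} of $P$ is a missing digit
whose value is less than the values of all smaller missing digits. The
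increasing enumeration $g(P)$ of the gaps has descending values in
$D(\Psi)^r$, so it is finite. The finite sequences in $\Psi$ with descending
values form a well founded tree. It suffices to show that
$\gamma\mapsto g(P_\gamma)$ is increasing for the Kleene-Brouwer order on this
tree, since this well order then bounds the running time.

First, the move $x$ of a good set $P$ is a gap. Indeed, a missing $y<x$ cannot
have $v(y)<v(x)$ by Lemma~\ref{lem:move}(a). If $v(y)=v(x)$, then (D3) for $x$
gives a sibling $y'\geq y$ in $P$, and (D2) for $y'$ gives $y\in P$.

Given $\delta<\gamma$, let $x=x_\eta$ be the least move with
$\delta\leq\eta<\gamma$. The bases $P_\delta$, $P_\eta$, and $P_\gamma$ agree
below $x$, so they have the same gaps below $x$. No move in this period erases
$x$, so $x\notin P_\eta$ implies $x\notin P_\delta$, while $x\in P_\gamma$.
Thus, $x$ is a gap of $P_\delta$ but not of $P_\gamma$. This yields
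$g(P_\delta)<g(P_\gamma)$.
\end{proof}

The following lemma allows us to lower the base theory in
Theorem~\ref{thm:main}.

\begin{lemma}[$\rca$]\label{lem:boot}
Each of the statements (a) and (b) in Theorem~\ref{thm:main} implies
$\Pi^1_1$-comprehension.
\end{lemma}

\begin{proof}
Let $\Psi_0\subseteq\Psi$ consist, recursively, of the digits
$x=\langle0,(\sigma,\dots,\sigma)\rangle$ with
$\supp(\sigma)\subseteq\Psi_0\rs x$. This is a $1$-fixed point of $D$
(cf.~\cite[Lemma~4.2]{Uftring}). By Theorem~\ref{thm:old}, it is enough to
show that it is well founded. Under (b), this is clear.

Under (a), we show by induction on heights that each $x\in\Psi_0$ lies in the
termination point $P$. We have $v(x)\in D(P\rs x)^r$, and $P$ is terminal. So
there is a least child $z\geq x$ of $\langle0\rangle$ in $P$. Write
$z=x_\delta$ for a surviving time $\delta$. The children of $\langle0\rangle$
in $P_\delta$ lie below $z$. By \eqref{eq:survive}, they lie in $P$ and hence
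below $x$, and we also get $v(x)\in D(P_\delta)^r$. Thus,
$v(z)=A^{\langle0\rangle}(P_\delta)\leq v(x)$, which means $x=z$.
\end{proof}

\section{From reflection to termination}\label{sec:upper}

We enumerate $\Psi$ once more, this time from left to right and without
erasing. Reflection will show that the enumeration stops, and
Lemma~\ref{lem:move} that it omits nothing.

\begin{proposition}[$\atrs$]\label{prop:upper}
In Theorem~\ref{thm:main}, statement (c) implies (b).
\end{proposition}

\begin{proof}
We define an increasing sequence of digits $w_\delta$, each of which is due
over $W_\delta:=\{w_\xi\mid\xi<\delta\}$. So every $W_\delta$ is good. Call a
node $c$ \emph{open} at $\delta$ if some member of $W_\delta$ extends $c$ and
none lies beyond $c$. The open nodes form a path $T$, which may be empty. The
parent of a due digit above $W_\delta$ is open or a root. By (D2), each node
has at most one due child above $W_\delta$. We distinguish two cases:
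\begin{enumerate}[label=(\Roman*)]
\item If $T$ is finite, let $w_\delta$ be the least due digit above
$W_\delta$.
\item If $T$ is infinite, let $i\geq1$ be least such that $T^i$ is finite, and
let $c$ be the last node of $T^i$. Let $w_\delta$ be the least due digit
beyond $c$.
\end{enumerate}
In case (II), the path consists of counters. If $T^{r-1}$ is infinite, then
$T^r$ contains no digit $q$, as we would get $q<_rp$ for every later
$p\in T^{r-1}$. So $i$ exists, and $c$ is a root if $i=r$. In both cases, all
but finitely many of the eligible digits are children of distinct roots.
Hence, there is a least one if there is any. If there is none, the
construction stops.

\emph{The construction stops.} Let $u$ contain codes for $D$ and $\nu$, and
let $\kappa_\alpha$ be the $\alpha$-th ordinal that is $\Pi_{r+1}$-reflecting
over $u$. By admissibility, we have
$\sup_{\beta<\alpha}\kappa_\beta<\kappa_\alpha$. We show by induction on
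$\alpha\in\nu$ that $w_{\kappa_\alpha}$ is undefined or lies beyond
$\langle\alpha\rangle$. The construction then stops by the time
$\sup_\alpha\kappa_\alpha$.

Suppose that the claim first fails for $\kappa=\kappa_\alpha$. Then
$x:=w_\kappa$ extends $\langle\alpha\rangle$, which is open at $\kappa$. The
function $\xi\mapsto w_\xi$ is total and $\Sigma_1$ over $L_\kappa(u)$, so
membership in $W_\kappa$ is $\Sigma_1$. Being due over $W_\kappa$ is $\Pi_2$.
Being open is a conjunction of a $\Sigma_1$- and a $\Pi_1$-formula. By
induction on $k\geq1$, membership in $T^k$ is $\Pi_{k+1}$.

In case (I), the choice of $x$ is determined by three facts: a certain node is
the last open one, $x$ is due and above $W_\kappa$, and no smaller digit has
these two properties. The first two facts are $\Pi_2$. The third is $\Pi_3$,
and it is redundant for $r=1$. In case (II), the node $c$ is no root, so
$i<r$. Now the choice of $x$ is determined by the facts that $T^{i-1}$ is
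infinite, that $c$ is the last node of $T^i$, and that $x$ is the least due
digit beyond $c$. These are $\Pi_{i+2}$. In both cases, we can reflect the
facts, together with the totality of $\xi\mapsto w_\xi$. We obtain
$\delta<\kappa$ with $w_\delta=x$, which contradicts $W_\kappa<x$.

\emph{The final set $W$ is equal to $\Psi$.} Otherwise, $W$ has a move
$x\notin W$ by Lemma~\ref{lem:move}. Write $W\rs x=W_\delta$. Then $x$ is due
over $W_\delta$, while $w_\delta$ is undefined or larger than $x$. So case
(II) applies at $\delta$, and we have $c\sqsubset x$. The parent of $x$ lies
on $T$. Its child $x'$ on $T$ satisfies $c\sqsubset x'$ and $v(x')<v(x)$.

Since $c$ is the last node of $T^i$, the function $v_i$ has no minimum on the
infinitely many members of $T^{i-1}$ after $c$. So infinitely many of them are
\emph{records}, in the sense that $v_i$ is smaller on them than on all earlier
ones. Each record $z$ satisfies $\m_i(z)\sqsubseteq c$ by
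Lemma~\ref{lem:mentor}(a). If $x'\sqsubseteq z$, then (C$_i$) yields
$\supp(v_i(z))\subseteq C(v(x'),z)$. Consider the digits that are reached from
$z$ by a sequence with $y_1\in\supp(v_i(z))$. Each of them lies in
$K(z)\subseteq W$, or lies above $z$ and has value less than $v(x)$. By
Lemma~\ref{lem:move}(a) and induction on heights, all of them lie in $W$. The
records thus give an infinite descending sequence in $D(W)^{r-i+1}$. This is
impossible, because $W$ is well ordered and $D$ is a dilator.
\end{proof}

\section{From termination to reflection}\label{sec:lower}

In this section, we work in $\atrs$. We assume that statement (b) of
Theorem~\ref{thm:main} holds while (c) fails for some $u$, and derive a
contradiction in the following steps:
\begin{itemize}
\item The failed search for reflecting ordinals yields a dilator
(Lemma~\ref{lem:search}).
\item The search tree can be read as a derivation of the empty sequent, with
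reflection rules attached to counters (Lemma~\ref{lem:embed}).
\item The rules at the last counter can be traded for rules at its descendants
(Lemmas~\ref{lem:one} and~\ref{lem:higher}).
\item By induction along $\Psi$, all reflection rules can be removed
(Proposition~\ref{prop:remove}).
\end{itemize}

\subsection*{The search tree}
We use the standard language of ramified set theory \cite{Buchholz92},
relativized to $u$ and with levels from a linear order $Y$
(cf.~\cite{Freund,FR}). Its terms are constants for the elements of $u$, the
symbols $\LL_\xi$ for $\xi\in Y$, and names for subsets of $\LL_\xi$ that are
definable with terms of lower levels as parameters. Sentences are bounded and
in negation normal form. We write $\lev(\cdot)$ for the finite set of levels
in an expression, and $\Tm_\xi$ for the set of terms $t$ with $\lev(t)<\xi$.
Only the following facts are needed:
\begin{enumerate}[label=(L\arabic*)]
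\item Each sentence $A$ is associated with a conjunction or a disjunction of
\emph{instances} $A_\iota$, $\iota\in J_A$, and $\neg A$ with the dual one.
Either $J_A=\Tm_\xi$ for some $\xi\in\lev(A)$, or the indices contain no
levels. We have $\lev(A_\iota)\subseteq\lev(A)\cup\lev(\iota)$. The sentence
$\exists x\in\LL_\xi\,B(x)$ is the disjunction of the $B(t)$ with
$t\in\Tm_\xi$.
\item There are numbers $n(A)=n(\neg A)$ such that the pair
$(\max\lev(A),n(A))$ decreases lexicographically when we pass to an instance.
Here $\max\emptyset$ lies below all levels.
\item The syntax commutes with embeddings of the order of levels. If $Y$ is an
ordinal, then $\Tm_\xi$ names exactly the elements of $L_\xi(u)$, and each
sentence is equivalent to its associated conjunction or disjunction.
\end{enumerate}

Let $\Sigma_j(\kappa)$ consist of the sentences
$Q_1x_1\in\LL_\kappa\dots Q_lx_l\in\LL_\kappa\,B$ with alternating quantifiers
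and $\lev(B)<\kappa$, where either $l<j$, or $l=j$ and $Q_1=\exists$. Their
negations form $\Pi_j(\kappa)$. When $\kappa$ is clear from the context,
$A^\xi$ arises from such a sentence by replacing $\LL_\kappa$ with $\LL_\xi$.
This notation and negation apply to sets of sentences elementwise. For
$\Lambda\subseteq\Pi_{j+1}(\kappa)$, we obtain
$\Lambda^\circ\subseteq\Sigma_j(\kappa)$ by replacing each member that begins
with $\forall x\in\LL_\kappa$ with all of its instances.

For a linear order $X$, we use the levels $X+1=X\cup\{\infty\}$ and define a
tree $S(X)$. Its elements, called \emph{positions}, are finite sequences of
answers to tasks. A position $s$ determines a finite set $\Delta_s$ of
sentences and finitely many levels $\kappa_\alpha$, with nothing given at the
empty position. There are four kinds of tasks, all of which may only mention
levels that occur in $s$:
\begin{enumerate}[label=(T\arabic*)]
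\item An $\alpha\in\nu$ for which $\kappa_\alpha$ is not yet chosen. An answer
is a pair of levels $\eta<\kappa_\alpha$ such that $\beta\mapsto\kappa_\beta$
remains strictly increasing.
\item A conjunctive $A\in\Delta_s$. An answer is an index $\iota\in J_A$, and
it adds $A_\iota$.
\item A disjunctive $A\in\Delta_s$ and an index $\iota\in J_A$. The only
answer adds $A_\iota$.
\item Levels $\eta<\kappa_\alpha$ and a sentence
$A\in\Pi_{r+1}(\kappa_\alpha)$ whose levels other than $\kappa_\alpha$ are at
most $\eta$. An answer is either some $B\in\{A\}^\circ$, which is added, or a
level $\xi$ with $\eta<\xi<\kappa_\alpha$, which adds $\neg A^\xi$.
\end{enumerate}
If we refer to levels by the order of their first occurrence in $s$, the tasks
have countably many codes. Fix a list in which each code occurs infinitely
often. The successors of a position of length $n$ are given by the answers to
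the $n$-th code. If this code describes no task at that position, there is one
idle successor.

We compare answers first by a number that codes their form, including the
relative order of their levels and the occurrences of $\infty$. Answers of the
same form are compared lexicographically by their levels. With the resulting
Kleene-Brouwer order, $S$ is a predilator by (L3). The support of a position
consists of the elements of $X$ that occur in it.

\begin{lemma}\label{lem:search}
The predilator $S$ is a dilator.
\end{lemma}

\begin{proof}
Otherwise, $S(X)$ has an infinite branch for some well order $X$. Identify the
set of levels on this branch with an ordinal. The branch contains some
instance of each of its conjunctive sentences. It also contains all instances
over these levels of each of its disjunctive sentences. By (L2) and (L3), all
sentences on the branch are false. By (T1), we have a strictly increasing
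sequence of ordinals $\kappa_\alpha>0$. For each task (T4), either $A$ is
false or some $A^\xi$ with $\eta<\xi<\kappa_\alpha$ is true. So each
$\kappa_\alpha$ is $\Pi_{r+1}$-reflecting over $u$, against our assumption.
\end{proof}

\subsection*{Derivations}
Let $\Gamma(Y)$ be the usual notation system generated from $0$ and strongly
critical elements $\Gamma_y$, $y\in Y$, by addition and the Veblen function
$\varphi$. The element $\Gamma_y$ has support $\{y\}$, and the operations do
not enlarge supports. Under $\Pi^1_1$-comprehension, which we have by
Lemma~\ref{lem:boot}, $\Gamma$ is a dilator (cf.~\cite{RathjenATR} and
\cite[Section~4]{FR}). We now fix
\[
D(Y):=\Gamma(Y+1+S(Y)),\qquad X:=\Psi^r_\nu(D),\qquad O:=D(X).
\]
By (b), both $X$ and $O$ are well orders. From now on, levels come from $X+1$,
and counters are roots or elements of $X$. The \emph{rank} of a sentence $A$
is $\Gamma_{\max\lev(A)}+n(A)\in O$, or $n(A)$ if it has no levels.

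The \emph{stage} of a digit is the first entry of its value. We write
$z[\gamma]$ for $z\cat(\gamma,0,\dots,0)$. For a counter $c$, let $\hat c$ be
the least element of $X$ beyond $c$, or $\infty$ if there is none. If $c$ is a
digit, $\hat c$ is the sibling obtained by adding $1$ to the last entry of
$v(c)$. For $c=\langle\alpha\rangle$, it is $\langle\alpha+1\rangle[0]$ or
$\infty$. In particular, $c\mapsto\hat c$ is injective.

For $\gamma\in O$ and a finite $\Theta\subseteq X$, let $H_\gamma(\Theta)$ be
the least set that contains $\Theta$ and each $x\in X$ of stage less than
$\gamma$ whose components it contains. Elements of $O$, tuples, and
expressions are said to lie in $H_\gamma(\Theta)$ if their supports or levels
do. Roots and $\infty$ are always counted as lying in $H_\gamma(\Theta)$.

\begin{lemma}\label{lem:hull}
Let $c$ be a counter and $c\sqsubset\zeta\in Z$. Assume that $\Theta<\zeta$
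and that all digits in $(c,\zeta]$ have stage at least $\gamma$. Then every
digit $x\in H_\gamma(\Theta)$ satisfies the following:
\begin{enumerate}[label=(\alph*)]
\item $x\in C(v(q),\zeta)$ for all $q\in(c,\zeta]$.
\item If $x<\hat c$, then $x<\zeta$.
\end{enumerate}
If, moreover, the parent of $\zeta$ is a counter and $v(\zeta)$ lies in
$H_\gamma(\Theta)$, then $\zeta\in X$.
\end{lemma}

\begin{proof}
Part (a) is immediate and implies the last claim. For (b), suppose
$\zeta\leq x<\hat c$. Let $x'\sqsubseteq x$ be shortest with $x'\geq\zeta$. No
digit on the path from $x'$ to $x$ lies in $\Theta$. So $x'$ lies in
$H_\gamma(\Theta)\setminus\Theta$ and has stage less than $\gamma$. But $x'$
is either $\zeta$ or a larger sibling of a member of $(c,\zeta]$, so its stage
is at least $\gamma$.
\end{proof}

Next, we specify onto which levels the sentences about $\LL_{\hat c}$ may be
reflected.

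\begin{definition}
Consider a counter $c\in X$, a number $j$ with $1\leq j<r$, a tuple
$\tau\in O^{r-j}$, and a level $\eta<\hat c$. A \emph{candidate} for these
data is a digit $p\in Z$ with
\[
p>\eta,\qquad v_{j+1}(p)=\tau,\qquad c\leq_{j+1}\m_j(p).
\]
We call $(c,j,\tau,\eta)$ a \emph{scheme of order $j$} if $\tau<v_{j+1}(c)$,
and if every candidate satisfies (C$_k$) for all $k>j$ and has a root as its
$r$-mentor. Each candidate $p\in X$ that is a counter provides the
\emph{target} $\hat p$ with \emph{parameters} $\{p,\hat p\}$.

For a root $c$, the schemes are the tuples $(c,r,\langle\rangle,\eta)$ with
$\eta<\hat c$. They have order $r$. Their targets are all $\xi\in X$ with
$\eta<\xi<\hat c$, with parameters $\{\xi\}$. The \emph{order} of a counter
that has a scheme is the largest order of its schemes.
\end{definition}

\begin{lemma}\label{lem:zero}
Let $c\in X$ be a counter with $v_{j+1}(c)\neq\vec0$, where $1\leq j<r$. Then
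$(c,j,\vec0,\eta)$ is a scheme for every $\eta<\hat c$.
\end{lemma}

\begin{proof}
For a candidate $p$, the conditions (C$_k$) with $k>j$ concern empty supports.
Suppose that $q<_rp$ holds for a digit $q$. Lemma~\ref{lem:mentor}(b) gives
$q\leq_{j+1}\m_j(p)$ and $v_{j+1}(q)=\vec0$. Since also $c\leq_{j+1}\m_j(p)$
and $v_{j+1}(c)>\vec0$, we get $q\sqsubset c$ and hence $q<_{j+1}c$. As
$v_k(q)$ is minimal for all $k>j$, this implies $q<_rc$. But $c$ is a counter.
\end{proof}

\begin{definition}
Let $a,\rho,\gamma\in O$ and $\mu\in X+1$, let $\Theta\subseteq X$ be finite,
and let $\Delta$ be a finite set of sentences. By recursion on $a$, the
relation $\Theta\vdash^{a,\rho}_{\gamma,\mu}\Delta$ holds if $a$ and $\Delta$
lie in $H_\gamma(\Theta)$ and one of the following applies. Each premise has
some height $a'<a$ and the same $\rho$, $\gamma$, and $\mu$.
\begin{itemize}[leftmargin=3.2em]
\item[($\wedge$)] For some conjunctive $A\in\Delta$ and all $\iota\in J_A$, we
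have $\Theta\cup\lev(\iota)\vdash\Delta,A_\iota$.
\item[($\vee$)] For some disjunctive $A\in\Delta$ and some $\iota\in J_A$ that
lies in $H_\gamma(\Theta)$, we have $\Theta\vdash\Delta,A_\iota$.
\item[(Cut)] For some $A$ of rank less than $\rho$, we have
$\Theta\vdash\Delta,A$ and $\Theta\vdash\Delta,\neg A$.
\item[(Ref)] There are a scheme $(c,j,\tau,\eta)$ with $\hat c\leq\mu$ and a
finite $\Lambda\subseteq\Pi_{j+1}(\hat c)$ whose levels other than $\hat c$
are at most $\eta$. All of $c,\hat c,\tau,\eta,\Lambda$ lie in
$H_\gamma(\Theta)$. If $c$ is a digit and $\tau=\vec0$, then $\Lambda$ is
empty. We have the \emph{left premises}
\[
\Theta\cup(\lev(B)\setminus\{\hat c\})\vdash\Delta,B\qquad
\text{for all }B\in\Lambda^\circ,
\]
and for each target $\xi$ with parameters $\Xi$ the \emph{right premise}
$\Theta\cup\Xi\vdash\Delta,\neg\Lambda^\xi$.
\end{itemize}
We omit $\rho$ if it is $0$, i.e., if there are no cuts.
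\end{definition}

The rule (Ref) has no principal sentence. For this reason, all cuts can be
eliminated.

\begin{lemma}\label{lem:standard}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item In $\Theta\vdash^{a,\rho}_{\gamma,\mu}\Delta$, we may increase
$a,\rho,\gamma,\mu,\Delta$ to $a',\rho',\gamma',\mu',\Delta'$ and replace
$\Theta$ by $\Theta'$, provided that $\Theta$, $a'$, and $\Delta'$ lie in
$H_{\gamma'}(\Theta')$.
\item If $A$ lies in $H_\gamma(\Theta)$ and $\lev(A)<\kappa$, then
$\Theta\vdash^a_{\gamma,\mu}A,\neg A$ for some $a<\Gamma_\kappa$.
\item If $\Theta\vdash^{a,\rho}_{\gamma,\mu}\Delta$ and $\rho$ lies in
$H_\gamma(\Theta)$, then $\Theta\vdash^{\varphi(\rho,a)}_{\gamma,\mu}\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the usual arguments from \cite{Buchholz92}. Part (a) follows by
induction on $a$. Part (b) follows by induction on the rank, with height
$\Gamma_{\max\lev(A)}+2n(A)+2$, where the first summand is omitted if there
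are no levels.

For (c), let $A$ be disjunctive of rank $\rho'$, and consider derivations with
cut bound $\rho'$. Induction on heights turns a derivation of $\Delta,\neg A$
into one of $\Delta,\neg A_\iota$ with the same height and the additional
parameters $\lev(\iota)$. Given derivations of $\Delta,\neg A$ and $\Delta,A$
with heights $b_0$ and $b_1$, induction on $b_1$ then yields one of $\Delta$
with height $b_0+b_1$. Indeed, an inference ($\vee$) for $A$ becomes a cut on
$A_\iota$, where $\lev(\iota)$ is absorbed by (a), and all other inferences
are repeated. Now use induction on $\rho$ with a side induction on $a$. At a
cut of rank $\rho'<\rho$, the side induction gives cut free premises with
heights $b_0,b_1<\varphi(\rho,a)$. We combine them as above. The main
induction gives the height $\varphi(\rho',b_0+b_1)<\varphi(\rho,a)$.
\end{proof}

We will use part (a) without further mention.

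\begin{lemma}\label{lem:embed}
We have $\emptyset\vdash^a_{1,\infty}\emptyset$ for some $a\in O$.
\end{lemma}

\begin{proof}
Consider the positions $s\in S(X)$ in which every task $\alpha$ of kind (T1)
has been answered by $\eta=\langle0\rangle[0]$ and $\kappa_\alpha=\hat c$ for
$c=\langle\alpha\rangle$. These levels lie in $H_1(\emptyset)$. Induction on
such $s$ yields $\supp(s)\vdash^{\Gamma_s}_{1,\infty}\Delta_s$. The tasks
(T2), (T3), and (T4) correspond to ($\wedge$), ($\vee$), and (Ref) at a root,
while (T1) and idle steps only increase the height. Now take the empty
position.
\end{proof}

\subsection*{Removing reflection}
In the next two lemmas, we fix a counter $c$ and put $\rho:=\Gamma_{\hat c}$
and $f(a):=\omega^{\rho+a+1}$. All $a'<a$ satisfy $f(a')\leq\omega^{\rho+a}$,
which leaves room below $f(a)$ for any finite number of further inferences.

Call an inference \emph{harmless} if it is ($\wedge$) or ($\vee$) for a
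sentence with levels below $\hat c$, or (Ref) at a counter $c'$ with
$\hat c'<\hat c$. In the situation of Lemma~\ref{lem:hull}, these levels and
$\hat c'$ lie below $\zeta$. Hence, so do all parameters of the premises.

\begin{lemma}\label{lem:one}
Let $c$ have order $1$, and let $\Theta\vdash^a_{\gamma,\hat c}\Delta$ with
$\Delta\subseteq\Sigma_1(\hat c)$. Put
$\gamma^+:=\gamma+\omega^{\omega^{a+1}}$. Let $z\sqsupseteq c$ be a counter,
and assume the following:
\begin{enumerate}[label=(\roman*)]
\item $\Theta<z[\gamma]$, and $\gamma,z,\hat c$ lie in $H_\gamma(\Theta)$.
\item The counter $c$ is a root or has stage less than $\gamma$, and all
digits in $(c,z]$ have stage at least $\gamma^+$.
\end{enumerate}
Let $\Delta'$ arise by replacing each $A\in\Delta$ with some $A^\xi$, where
$z[\gamma^+]\leq\xi<\hat c$ and $\xi$ may depend on $A$. Then we have
$\Theta\cup\lev(\Delta')\vdash^{f(a),\rho}_{\gamma^+,\,z[\gamma^+]}\Delta'$.
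\end{lemma}

\begin{proof}
We use induction on $a$. Lemma~\ref{lem:hull} applies with $\zeta=z[\gamma]$.
So a harmless inference can be repeated after an application of the induction
hypothesis. The same holds for ($\vee$) with a sentence
$\exists x\in\LL_{\hat c}\,B$, since the levels of its witness lie below
$z[\gamma]$.

It remains to treat (Ref) with a scheme $(c,1,\tau,\eta)$ and a set $\Lambda$.
We have $\eta<z[\gamma]$. Put $\varepsilon:=\omega^{\omega^a}$. If we apply
the induction hypothesis to a premise with some $\delta$ in the place of
$\gamma$, then the resulting $\delta^+$ is at most $\delta+\varepsilon$. We
will find a target $\pi$ whose parameters lie in $H_\delta(\Theta)$ for
$\delta:=\gamma+\varepsilon\cdot\omega+1$. As $\delta+\varepsilon<\gamma^+$,
the induction hypothesis turns the right premise for $\pi$ into
$\Delta',\neg\Lambda^\pi$. We will also derive $\Delta',B^\pi$ for each
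$B\in\Lambda^\circ$ such that
$\Theta_B:=\Theta\cup(\lev(B)\setminus\{\hat c\})$ lies below $\pi$. With
($\wedge$), this gives $\Delta',A^\pi$ for all $A\in\Lambda$, and finitely
many cuts yield $\Delta'$.

If $c$ is a root, then $r=1$ and $z=c$. We take
$\pi:=c[\gamma+\varepsilon\cdot\omega]$. Given $B$, there is some $n<\omega$
with $\Theta_B<c[\gamma+\varepsilon\cdot n]$. The induction hypothesis with
$\gamma+\varepsilon\cdot n$ in the place of $\gamma$ turns the left premise
into $\Delta',B^\pi$.

If $c$ is a digit, put $p:=z\cat(\gamma+\varepsilon,\tau)$. By (ii), we have
$\m_1(p)=c$, so $p$ is a candidate. By Lemma~\ref{lem:hull}, it lies in $X$
and satisfies (C$_1$). The definition of schemes now shows that $p$ is a
counter. We take $\pi:=\hat p$. Given $B$, we have $\Lambda\neq\emptyset$ and
thus $\tau\neq\vec0$. By Lemma~\ref{lem:zero}, we get a scheme
$(p,1,\vec0,\eta')$ with $\eta':=\max(\Theta_B\cup\{p\})$. Let $\hat t$ be any
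of its targets. Since $p\leq_1t$, all digits in $(c,t]$ have stage at least
$\gamma+\varepsilon$. Moreover, $\Theta_B\cup\{t\}<t[\gamma]$ holds. So we can
apply the induction hypothesis to the left premise for $B$, with the original
$\gamma$, the parameters $\Theta_B\cup\{t\}$, and $t$ in the place of $z$. All
children of $t$ lie below $\pi$, so we obtain $\Delta',B^\pi$. Finally, (Ref)
with the new scheme and the empty set of sentences discharges the parameter
$t$.
\end{proof}

For counters of higher order, we record the height of the derivation in the
value of a descendant.

\begin{lemma}\label{lem:higher}
Let $c$ have order $i\geq2$, and let $\Theta\vdash^a_{\gamma,\hat c}\Delta$
with $\Delta\subseteq\Sigma_i(\hat c)$. Let $\beta>0$ exceed all entries of
$v(c)$ if $c$ is a digit, and let $\beta,\hat c$ lie in $H_\gamma(\Theta)$.
Let $y\in X$ be a counter with the following properties:
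\begin{enumerate}[label=(\roman*)]
\item $\m_i(y)=c$, and the $i$-th entry of $v(y)$ exceeds $\beta+a$.
\item $\Theta<\hat y$, and all digits in $(c,y]$ have stage at least $\gamma$.
\end{enumerate}
Then we have
$\Theta\cup\{y,\hat y\}\vdash^{f(a),\rho}_{\gamma,\hat y}\Delta^{\hat y}$.
\end{lemma}

\begin{proof}
We use induction on $a$, for all $y$ at once. Lemma~\ref{lem:hull} applies
with $\zeta=\hat y$. So harmless inferences can be repeated, and so can
($\vee$) for a quantifier over $\LL_{\hat c}$. In the case of ($\wedge$) for
such a quantifier, we keep the premises with indices in $\Tm_{\hat y}$. Now
consider (Ref) with a scheme $(c,j,\tau,\eta)$ and a set $\Lambda$. We have
$\eta<\hat y$.

Assume $j<i$. Then $c\leq_{j+1}y$ holds. It follows that
$\tau<v_{j+1}(c)\leq v_{j+1}(y)$, and that every candidate for
$(y,j,\tau,\eta)$ is one for $(c,j,\tau,\eta)$. So the former is a scheme. We
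apply (Ref) with this scheme and the set $\Lambda^{\hat y}$. The induction
hypothesis supplies all premises.

Assume $j=i$. Let $\eta'<\hat y$ be the maximum of $\eta$, the members of
$\Theta$, and the levels of $\Delta$ other than $\hat c$. We claim that
\begin{equation}\label{eq:scheme}
(y,\ i-1,\ (\beta+a,\tau),\ \eta')
\end{equation}
is a scheme. We have $v_i(c)<(\beta+a,\tau)<v_i(y)$. Let $p$ be a candidate,
so that $y\leq_i\m_{i-1}(p)$. Among the nodes $q\leq_i\m_{i-1}(p)$, those that
extend $y$ satisfy $v_i(q)\geq v_i(y)>v_i(p)$, and the longest of the others
is $\m_i(y)=c$. Lemma~\ref{lem:mentor}(b) yields $\m_i(p)=c$. Since
$y\leq_1p$, all digits in $(c,p]$ have stage at least $\gamma$. So $p$
satisfies (C$_i$) by Lemma~\ref{lem:hull}(a). If $i=r$, then $\m_r(p)=c$ is a
root. If $i<r$, then $p$ is a candidate for $(c,i,\tau,\eta)$, which gives the
remaining conditions. This proves the claim. It also shows that every target
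$\hat p$ of \eqref{eq:scheme} is a target of the original scheme.

We apply (Ref) with the scheme \eqref{eq:scheme} and the set
$\neg\Delta^{\hat y}\subseteq\Pi_i(\hat y)$, which is allowed since $\beta>0$.
The left premises follow from Lemma~\ref{lem:standard}(b) and at most one
inference ($\vee$). The right premise for a target $\hat p$ is
$\Delta^{\hat y},\Delta^{\hat p}$. To derive it, first apply the induction
hypothesis with $y$ to the original right premise for $\hat p$. This gives
$\Delta^{\hat y},\neg\Lambda^{\hat p}$. Next, consider an original left
premise $\Delta,B$ whose parameters lie below $\hat p$. Its height is some
$a'<a$, and the $i$-th entry of $v(p)$ is $\beta+a>\beta+a'$. So the induction
hypothesis applies with $p$ in the place of $y$ and gives
$\Delta^{\hat p},B^{\hat p}$. With ($\wedge$), we get
$\Delta^{\hat p},A^{\hat p}$ for all $A\in\Lambda$. Finitely many cuts yield
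$\Delta^{\hat y},\Delta^{\hat p}$.
\end{proof}

\begin{proposition}\label{prop:remove}
Let $\Theta\vdash^a_{\gamma,\mu}\Delta$, where $\gamma$ and $\mu$ lie in
$H_\gamma(\Theta)$. Let $\kappa\in X+1$ be at least as large as all members of
$\Theta\cup\lev(\Delta)$. If $\kappa\in X$, assume that every digit
$q\sqsubseteq\kappa$ has stage less than $\gamma$. Then we have
\[
\Theta\vdash^{\gamma^*}_{\gamma^*,\kappa}\Delta\qquad\text{for}\qquad
\gamma^*:=\varphi(\Gamma_\mu+1,\gamma+a+1).
\]
\end{proposition}

\begin{proof}
We use induction on $\mu$ with a side induction on $a$. The inferences
($\wedge$), ($\vee$), and (Ref) with $\hat c\leq\kappa$ preserve the
assumptions, so they can be repeated.

Consider (Ref) at a counter $c$ with $\kappa<\hat c\leq\mu$. If
$\hat c\in X$, it lies in $H_\gamma(\Theta)\setminus\Theta$, so its components
lie in $H_\gamma(\Theta)$. Each digit $q\sqsubseteq\hat c$ with $q>\kappa$
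also lies in $H_\gamma(\Theta)\setminus\Theta$, and each one with
$q\leq\kappa$ satisfies $q\sqsubseteq\kappa$. So all of them have stage less
than $\gamma$. The same holds for $c$ if it is a digit, as it has the stage of
$\hat c$. We can thus apply the side induction hypothesis to the premises,
with $\hat c$ in the place of $\kappa$. Repeating the inference, we obtain
\[
\Theta\vdash^\delta_{\delta,\hat c}\Delta\qquad\text{for}\qquad
\delta:=\varphi(\Gamma_\mu+1,\gamma+a)+1<\gamma^*.
\]
The assumption on $\kappa$ gives $\kappa<c[\gamma]$, and hence
$\Theta<c[\delta]$. Note that all levels of $\Delta$ lie below $\hat c$, so
replacing $\LL_{\hat c}$ has no effect on $\Delta$. Put
$\delta^+:=\delta+\omega^{\omega^{\delta+1}}$.

If $c$ has order $1$, we apply Lemma~\ref{lem:one} with $z=c$ and put
$\xi:=c[\delta^+]$.

Assume that $c$ has order $i\geq2$. Let $\beta:=1$ if $c$ is a root.
Otherwise, let $\beta$ be the successor of the largest entry of $v(\hat c)$.
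Put $b:=\beta+\delta+1$ and
\[
y:=c\cat(\delta,b,\dots,b,0,\dots,0),
\]
with $b$ in the places $2,\dots,i$. For $k\leq i$, we have $\m_k(y)=c$. By
Lemma~\ref{lem:hull}, the digit $y$ lies in $X$ and satisfies (C$_k$) for
these $k$. If $c$ is a root, then $i=r$. Otherwise, $y$ is a candidate for the
scheme $(c,i,\vec0,c)$ from Lemma~\ref{lem:zero}. In both cases, $y$ is a
counter. We apply Lemma~\ref{lem:higher} and put $\xi:=\hat y$. Both $y$ and
$\hat y$ lie in $H_{\delta+1}(\Theta)$.

Whatever the order of $c$, we arrive at
$\Theta\vdash^{f(\delta),\rho}_{\delta^++1,\,\xi}\Delta$, where
$\rho=\Gamma_{\hat c}\leq\Gamma_\mu$ and where $\xi<\mu$ lies in
$H_{\delta^++1}(\Theta)$. Lemma~\ref{lem:standard}(c) gives
$\Theta\vdash^{\delta'}_{\delta',\xi}\Delta$ for
$\delta':=\max\{\delta^++1,\varphi(\rho,f(\delta))\}<\gamma^*$. We now apply
the main induction hypothesis to $\xi$, with the original $\kappa$. This
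proves the claim, since $\varphi(\Gamma_\xi+1,\delta'+\delta'+1)<\gamma^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:boot}, each of (a) and (b) implies $\Pi^1_1$-comprehension
and hence $\atr$. So they are equivalent over $\rca$ by
Theorem~\ref{thm:point}. Proposition~\ref{prop:upper} shows that (c) implies
(b).

Suppose that (b) holds and (c) fails. We apply Proposition~\ref{prop:remove}
to the derivation from Lemma~\ref{lem:embed}, with
$\kappa:=\langle0\rangle[0]$. This is the least element of $X$, so no counter
satisfies $\hat c\leq\kappa$. We obtain a derivation of the empty sequent
without (Cut) and (Ref). This is impossible, because ($\wedge$) and ($\vee$)
have non-empty conclusions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:flat}, termination of type
$(\nu,1)$ for all dilators is equivalent to the well foundedness of
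$\psi_\nu(D)$ for all dilators $D$. Over $\rca$, the latter is equivalent to
the statement in (i) for $\nu=\omega$, and to $\Pi^1_1$-transfinite recursion
if $\nu$ ranges over all well orders \cite[Corollaries 1.7 and 1.8]{FR}.

For (iii), we use statement (c) with $\nu=1$. If $\kappa$ is
$\Pi_{r+1}$-reflecting over $u$, then $L_\kappa(u)$ is a model as required.
Conversely, the height of such a model $M\ni u$ is $\Pi_{r+1}$-reflecting over
$u$, since $\xi\mapsto L_\xi(u)$ is a total $\Sigma_1$-function in $M$.
\end{proof}

\end{document}
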